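# Nonstandard operators and Q-curvature for almost Grassmannian structures with arbitrary torsion

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

An almost Grassmannian structure of type $(p,q)$ is an identification $T^*M=E\otimes F^*$, where $E,F$ have ranks $p,q$, together with $\Lambda^pE\cong\Lambda^qF^*$. The exterior algebra $\Lambda=\Lambda^\bullet T^*M$ splits into the bundles $\Lambda^\lambda=\mathbb S_\lambda E\otimes\mathbb S_{\lambda'}F^*$, indexed by partitions. On the flat model of type $(2,n)$, the nonstandard invariant operators between forms are the fourth order operators
$$\square_k:\Gamma(\Lambda^{k,k})\to\Gamma(\Lambda^{k+2,k+2}),\qquad 0\le k\le n-2 .$$
The best results I know on their curved analogues are the following.

* Gover and Slovák [GS] constructed all $\square_k$ for **torsion-free** structures, including quaternionic ones.
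* Návrat [N], the source paper, constructed **$\square_0$** for arbitrary torsion. Taking the formal adjoint also gives $\square_{n-2}$.

I know of no result with torsion for $1\le k\le n-3$, nor of a curved $\square_0$ for $p,q\ge3$, where torsion-free means flat. This account of the literature is from memory.

A *scale* is a positive density $\mathrm{vol}$ on $M$. It determines a Weyl connection $\nabla$. An object is *natural* if it is given by a universal formula in $\nabla$, its torsion and its curvature. It is *invariant* if it is also independent of the scale. Hats refer to the scale $e^{(p+q)f/2}\mathrm{vol}$. In type $(2,n)$, let $S$ act on $\Lambda^{\lambda_1,\lambda_2}$ by $(\lambda_1-\lambda_2+1)/2$.

**Theorem A.** Let $M$ be almost Grassmannian of type $(2,n)$, or almost quaternionic of real dimension $2n$, with $n\geq 2$ and arbitrary torsion. Formula (12) defines natural second order operators $L:\Omega^{2k+1}\to\Omega^{2k+3}$ satisfying
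$$\hat L=L+d\circ v+v\circ d,\qquad v=[S,\,df\wedge\,].$$
The operators $P=dLd:\Omega^{2k}\to\Omega^{2k+4}$ have the following properties.

1. $P$ is invariant, and $\Omega^{2k-1}\xrightarrow{d}\Omega^{2k}\xrightarrow{P}\Omega^{2k+4}\xrightarrow{d}\Omega^{2k+5}$ is a complex.
2. $\int P\alpha\wedge\gamma=\int\alpha\wedge P\gamma$ for even forms compactly supported in an oriented open set.
3. For **every** $0\le k\le n-2$, the component $\Lambda^{k,k}\to\Lambda^{k+2,k+2}$ of $P$ has nonzero fourth order symbol, also on flat structures. It is thus a curved analogue of $\square_k$.

**Theorem B.** In the same setting there is a natural closed 4-form $Q$ with $\hat Q=Q+Pf$. Its de Rham class is $-4\pi^2p_1(\mathfrak s)$, where $\mathfrak s$ is $\mathfrak{sl}(E)$, or the rank three bundle defining the almost quaternionic structure.

**Theorem C.** For every type $(p,q)$ with $p,q\ge3$ and arbitrary torsion, there is an invariant operator $dLd:\Omega^0\to\Omega^4$ whose fourth order symbol is nonzero and takes values in $\Lambda^{2,2}$.

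Theorem A contains the existence theorems of both [GS] and [N] and settles all remaining $k$. Theorem B extends Branson's Q-curvature to these geometries. Theorem C removes the rank two hypothesis from [N].

The idea of factoring through an operator on closed forms with a linear transformation law comes from the conformal work of Branson and Gover [BG]. The eigenvalue argument for first derivatives goes back to Fegan [F].

## 2. Weyl connections

We use three standard facts ([ČS, §§4.1, 5.1]; see also [N, §2]).

**(W1)** The Weyl connection of a scale is induced by connections on $E$ and $F$ and preserves the scale. Its torsion $T$ is scale independent. It lies in the bundle $\mathcal T\subset\Lambda^2T^*M\otimes TM$ of tensors whose $E$-contractions and $F$-contractions all vanish.

**(W2)** For a section $w$ of a tensor bundle $W$ built from $E$ and $F$,
$$\hat\nabla w=\nabla w-\tfrac12\mathsf c\,(df\otimes w),\qquad \mathsf c=c_E+c_F. \tag{1}$$
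Here $c_E,c_F$ are the operators $\sum e_{rs}\otimes e_{sr}$ of $\mathfrak{gl}(E)$ and $\mathfrak{gl}(F^*)$ on $T^*M\otimes W$. For $W=T^*M$ they exchange the two $E$ factors and the two $F^*$ factors respectively. In the notation of [N], $\Upsilon=\frac12df$.

A dot denotes the *variation*: replace $f$ by $tf$ and differentiate at $t=0$.

**(W3)** A constant multiple of the Rho tensor has variation $\nabla df$.

In the quaternionic case, $E$ and $F$ exist locally after complexification, and the same facts hold.

If $\dot X$ is scale independent, integration in $t$ gives $\hat X=X+\dot X$. Bundle maps induced by $GL(E)\times GL(F)$-equivariant maps are parallel and scale independent. We also use Pieri's rule with the standard eigenvalue formula:

> On the summand obtained by adding a box to row $r$ of a highest weight $\lambda$, the operator $c_E$ (or $c_F$) equals $\lambda_r-r+1$.

Let subscripts indicate tensor factors, and let $x_{rs}$ exchange two factors $T^*M$. For scale independent $w$, (1) gives
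$$(\nabla\nabla w)^{\boldsymbol\cdot}=-\tfrac12(\mathsf c_{12}+\mathsf c_{13}+\mathsf c_{23}x_{12})(df\otimes\nabla w)-\tfrac12\mathsf c_{23}(\nabla df\otimes w). \tag{2}$$

For $t\in\mathcal T$, let $\tau_t$ be the algebraic odd derivation of $\Lambda$ given on one-forms by $\tau_t\xi=\xi\circ t$. Put $\tau=\tau_T$. With dual frames $e_r,e^r$ and the usual sign convention for torsion,
$$d=e^r\wedge\nabla_{e_r}+\tau. \tag{3}$$

## 3. Spin calculus

In §§3–5 the type is $(2,n)$. Repeated indices are summed, and $\{\,,\}$ is the anticommutator.

### Basic operators

Choose a local complex frame $J_1,J_2,J_3$ of $\mathfrak s$ such that, on $E$ and hence on $T^*M$,
$$J_iJ_j=-\tfrac14\delta_{ij}+\tfrac12\epsilon_{ijl}J_l .$$
The tensors $\delta$ and $\epsilon$ represent a real multiple of the Killing form and the Lie bracket. All operators built from them below are therefore frame independent and real.

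The $J_i$ act on $\Lambda$ as derivations. *Spin $s$* means the isotypic component of the $(2s+1)$-dimensional representation of $\mathfrak s$. On forms of spin $s$ we have $S=s+\frac12$, so $S^2=\frac14-J_iJ_i$.

Let $\pi_a$ project onto the eigenspace $S=a$, and write $X_{ab}=\pi_aX\pi_b$ for operators on forms. The spin zero forms are the $\Lambda^{k,k}$. **On odd forms the eigenvalues of $S$ are positive integers.**

Write elements of $\Lambda\otimes\mathfrak s$ as $\omega=\omega_i\otimes J_i$. They have a *form spin*, measured by $S$, and a *total spin*, for the tensor product action. Let $\tilde S$ be the total spin plus $\frac12$. It commutes with $S$. Define
$$(\mathbf J\beta)_i=J_i\beta,\qquad \mathbf J'\omega=J_i\omega_i,\qquad (K\omega)_i=\epsilon_{ijl}J_j\omega_l-\omega_i,\qquad H=S-\tilde S .$$
Expanding the Casimir operator of the tensor product gives
$$K=\tfrac12(S^2-\tilde S^2)=\tfrac12H(S+\tilde S).$$
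By the Clebsch–Gordan rule, $H$ has eigenvalues in $\{0,\pm1\}$. The maps $\mathbf J,\mathbf J'$ are equivariant, commute with $S$, and satisfy $\mathbf J'\mathbf J=\frac14-S^2$. Hence
$$H\mathbf J=K\mathbf J=0,\quad \mathbf J'H=\mathbf J'K=0,\quad \ker H=\operatorname{im}\mathbf J,\quad H^2=1\text{ on }\ker\mathbf J'. \tag{4}$$

For a one-form $\xi$, put
$$u=\xi\wedge,\qquad u_i=(J_i\xi)\wedge,\qquad v=[S,u],\qquad (\mathbf u\beta)_i=u_i\beta,\qquad \mathbf u'\omega=u_i\omega_i .$$
The Leibniz rule gives
$$u\mathbf J=\mathbf Ju-\mathbf u,\qquad \mathbf J'u=u\mathbf J'+\mathbf u'. \tag{5}$$

We take transposes with respect to the pairing $(\bar\eta\wedge\beta)_{\rm top}$, where the bar reverses the order of factors. We extend it to $\Lambda\otimes\mathfrak s$ using $\delta_{ij}$. The pairing is nondegenerate and $\mathfrak s$-invariant. Thus $S,H,K,u$ are symmetric, while $J_i^t=-J_i$, $v^t=-v$, $\mathbf J^t=-\mathbf J'$ and $\mathbf u^t=\mathbf u'$.

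**Lemma 1.**

(a) $[S,v]=\frac14u$.

(b) $\mathbf J'\mathbf u=-Sv-\frac14u$ and $\mathbf u'\mathbf J=-vS+\frac14u$.

(c) $K\mathbf u=H\mathbf uS$ and $\mathbf u'K=S\mathbf u'H$.

(d) $HK\mathbf u=\mathbf uS-\mathbf Jv$ and $\mathbf u'KH=S\mathbf u'-v\mathbf J'$.

*Proof.* Part (a) holds because $u$ changes spin by $\pm\frac12$.

For (b), combine (a) with
$$\mathbf J'\mathbf u+\mathbf u'\mathbf J=[J_iJ_i,u]=-Sv-vS,\qquad \mathbf J'\mathbf u-\mathbf u'\mathbf J=(J_iJ_i\xi)\wedge=-\tfrac34u .$$

For (c), let $S\beta=b\beta$. The components of $\mathbf u\beta$ have $S=b\pm\frac12$. They also have $\tilde S=b\pm\frac12$, since $\xi\otimes\beta\mapsto\mathbf u\beta$ is equivariant. On each component either $H=0$ or $S+\tilde S=2b$, so $K=bH$ there.

For (d), parts (a) and (b) give
$$\mathbf J'(\mathbf uS-\mathbf Jv)=-SvS-\tfrac14uS+(S^2-\tfrac14)v=\tfrac14(Su-uS-v)=0 .$$
By (c) and (4), $HK\mathbf u=H^2(\mathbf uS-\mathbf Jv)=\mathbf uS-\mathbf Jv$.

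The second identities in (c) and (d) are the transposes of the first. ∎

### Derivatives and curvature

Let $D$ be the exterior covariant derivative on $\Omega(\mathfrak s)$, and let $D=d$ on $\Omega$. Formula (3) holds for $D$, with $\tau$ acting componentwise. The bundle
$$\mathcal T=(S^2E\otimes E^*)_0\otimes(\Lambda^2F^*\otimes F)_0$$
has spin $\frac32$, and it is zero if $n=2$.

**Lemma 2.** For $X=D$ and for $X=\tau$,
$$\mathbf J'X\mathbf J=\tfrac58X+\tfrac32\tau-\tfrac12\{S^2,X\}.$$

*Proof.* If $Z\in\operatorname{End}\Lambda$ satisfies $-[J_i,[J_i,Z]]=\kappa Z$, expansion gives
$$J_iZJ_i=(\tfrac\kappa2+\tfrac14)Z-\tfrac12\{S^2,Z\}.$$
We have $\kappa=\frac34$ for $Z=e^r\wedge$ and $\kappa=\frac{15}4$ for $Z=\tau$. Now use (3) and the fact that $\mathbf J$ and $S$ are parallel. ∎

From now on $\xi=df$, unless stated otherwise. On $E\otimes E$ we have $c_E=\frac12-2J_i\otimes J_i$. By (1), the trace-free part of the connection on $E$ therefore changes by $\mathbf J\,df$. Consequently
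$$\dot D=[K,u]\quad\text{on }\Omega(\mathfrak s). \tag{6}$$

Let $R\in\Omega^2(\mathfrak s)$ be the trace-free curvature of $E$. A subscript $(s)$ denotes the part of total spin $s$. Put
$$\rho=\mathbf J'R,\qquad \Phi=R_{(2)}-\tfrac16\mathbf J\rho,\qquad \phi^X=X(\mathbf J\,df)\quad(X=D,\tau).$$
The two-form $\rho$ has spin 1.

**Lemma 3.** $\dot R=\phi^D$, $\ \dot\rho=\frac32\tau(df)$, and $\dot\Phi=\phi^\tau$.

*Proof.* The first identity is the usual variation of curvature. The second follows by applying Lemma 2 to the closed form $df$.

Two-forms have spin at most 1, so $\tau$ maps one-forms to spin 1. Thus $\phi^\tau$ has form spin 1. It depends equivariantly on $df\otimes T$, so its total spins are 1 and 2. Lemma 2 gives $\mathbf J'\phi^\tau=\frac12\tau(df)$. Since $\mathbf J'\mathbf J=-2$ on spin 1, (4) yields
$$\phi^\tau_{(1)}=-\tfrac14\mathbf J\tau(df)=-\tfrac16\mathbf J\dot\rho .$$
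Finally, $\phi^D-\phi^\tau$ depends equivariantly on $\nabla df$, so it has no part of total spin 2. Hence $\phi^\tau_{(2)}=\dot R_{(2)}$. ∎

**Lemma 4.** The operator $\mathsf c$ is invertible on $(T^*M\otimes\mathcal T)_{(1)}$. The natural tensor $\Theta=-2\mathsf c^{-1}(\nabla T)_{(1)}$ satisfies $\dot\Theta=(df\otimes T)_{(1)}$.

*Proof.* We may assume $n\ge3$. The highest weights of $\mathcal T$ are $(2,-1)$ for $E$ and $(1,1,0,\dots,0,-1)$ for $F^*$. On the spin 1 part $c_E=-2$, while $c_F$ has eigenvalues among $1,-2,-n$. So $\mathsf c$ has eigenvalues among $-1,-4,-n-2$. Now apply (1). ∎

## 4. Proof of Theorem A

### Two variation formulas

Identify two-forms with their multiplication operators. For $\phi\in\Omega^2(\mathfrak s)$ let
$$m(\phi)=S\circ\phi_i\circ J_i+J_i\circ\phi_i\circ S .$$
Define natural operators raising the form degree by two:
$$A=\mathbf J'DHD\mathbf J+m(R),\qquad
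B=\mathbf J'(DH\tau+\tau HD)\mathbf J+m(\Phi)-\tfrac16[S,\rho].$$

**Proposition 5.**
$$\dot A_{ab}=\frac{1-(a+b)^2}{2}\{d,v\}_{ab}+\frac32\{\tau,v\}_{ab},\qquad
\dot B_{ab}=\frac{4-(a+b)^2}{2}\{\tau,v\}_{ab}. \tag{7}$$

*Proof.* By (4), (5), (6) and Lemma 1(d),
$$H\dot D\mathbf J=\mathbf Jv-\mathbf uS,\qquad \mathbf J'\dot DH=v\mathbf J'-S\mathbf u'. \tag{8}$$
So the variations of the first terms of $A$ and $B$ are $Z_D$ and $Z_\tau$, where
$$Z_X=\{\mathbf J'X\mathbf J,v\}-\mathbf J'X\mathbf uS-S\mathbf u'X\mathbf J .$$
The Leibniz rule for $X$ and Lemma 1(b) give
$$\mathbf J'X\mathbf u=J_i\circ\phi^X_i+(Sv+\tfrac14u)X,\qquad
\mathbf u'X\mathbf J=\phi_i^X\circ J_i+X(vS-\tfrac14u).$$
In the block $(a,b)$, the last two terms of $Z_X$ therefore sum to
$$-m(\phi^X)-ab\{X,v\}-\tfrac b4uX+\tfrac a4Xu. \tag{9}$$
Lemma 1(a) implies
$$S^2v=v(S^2+\tfrac14)+\tfrac12uS,\qquad vS^2=(S^2+\tfrac14)v-\tfrac12Su .$$
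By Lemma 2, the first term of $Z_X$ in the same block is thus
$$\tfrac12(1-a^2-b^2)\{X,v\}+\tfrac32\{\tau,v\}-\tfrac b4Xu+\tfrac a4uX. \tag{10}$$
Adding (9) and (10) gives, in this block,
$$Z_X+m(\phi^X)=\frac{1-(a+b)^2}2\{X,v\}+\frac32\{\tau,v\}+\frac{a-b}4\{X,u\}.$$
Now $\{d,u\}=0$ and $\{\tau,u\}=\tau(df)=\frac23\dot\rho$. Together with Lemma 3 this proves (7). ∎

### Definition and invariance

On odd forms $a,b\ge1$, so $1-(a+b)^2$ never vanishes. The factor $4-(a+b)^2$ vanishes only for $a=b=1$. To treat that block, define an equivariant map on $T^*M\otimes\mathcal T$ by
$$\ell(\eta\otimes t)=\tfrac12\pi_1\big(\tau_t\circ(\eta\wedge)-(\eta\wedge)\circ\tau_t\big)\pi_1 .$$
An operator of spin $\frac32$ has no components between spins $0$ and $\frac12$. Hence only the intermediate spin 1 contributes to $\{\tau,v\}_{11}$, and $\{\tau,v\}_{11}=\ell(df\otimes T)$.

The values of $\ell$ map spin $\frac12$ to spin $\frac12$, so they have spin at most 1. Therefore $\ell$ kills $(T^*M\otimes\mathcal T)_{(2)}$, and Lemma 4 gives
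$$\ell(\Theta)^{\boldsymbol\cdot}=\{\tau,v\}_{11}. \tag{11}$$

On odd forms, define
$$\boxed{\;L=\sum_{a,b\ge1}\frac{2A_{ab}-3Y_{ab}}{1-(a+b)^2},\qquad Y_{11}=\ell(\Theta),\qquad Y_{ab}=\frac{2B_{ab}}{4-(a+b)^2}\ \ (a+b>2).\;} \tag{12}$$
By (7) and (11), $\dot Y_{ab}=\{\tau,v\}_{ab}$ in every block, and so $\dot L=\{d,v\}$. This is scale independent, hence $\hat L=L+\{d,v\}$. Part 1 now follows from $d^2=0$.

### Symmetry

For the integrated pairing, Stokes' theorem gives $D^t=-D$. Every $\tau_t$ vanishes on $(2n-1)$-forms, because these have spin $\frac12$ and top forms have spin $0$. Being an odd derivation, $\tau_t$ is therefore also skew. Multiplication by a two-form is skew as well.

The defining formulas now show that $A$, $B$ and $\ell(\Theta)$ are symmetric. The coefficients in (12) are symmetric in $a,b$, so $L^t=L$ and $P^t=P$. Reversal has the same sign in degrees $2k$ and $2k+4$. This proves part 2.

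### The symbol

Let $\xi$ be any covector and put $\xi_i=J_i\xi$. Only $A$ contributes to the second order symbol of $L$. By (4) and (5), the symbol of $A$ is
$$\mathbf J'uHu\mathbf J=-\mathbf u'H\mathbf u .$$
By Lemma 1(c), this commutes with $S$ and equals $-\mathbf u'K\mathbf u$ where $S=1$.

Let $\alpha\in\Lambda^{k,k}$. Then $J_i\alpha=0$, and $\xi\wedge\alpha$ has $S=1$. Using $\epsilon_{ijl}J_j\xi_l=\xi_i$ and $\xi_i\wedge\xi_i=0$, we get
$$-\mathbf u'K\mathbf u(\xi\wedge\alpha)=-\epsilon_{ijl}\,\xi_i\wedge\xi_l\wedge\xi_j\wedge\alpha=6\,\xi_1\wedge\xi_2\wedge\xi_3\wedge\alpha .$$
Since $L_{11}=-\frac23A_{11}+\ell(\Theta)$, the symbol of $P$ on $\Lambda^{k,k}$ is
$$\alpha\longmapsto-4\,\xi\wedge J_1\xi\wedge J_2\xi\wedge J_3\xi\wedge\alpha .$$

Choose bases $h_r$ of $E$ and $\varphi_s$ of $F^*$, and put $\theta_{rs}=h_r\otimes\varphi_s$. The two-forms $w_s=\theta_{1s}\wedge\theta_{2s}$ have spin zero. For $\xi=\theta_{11}+\theta_{22}$, the covectors $\xi,\xi_1,\xi_2,\xi_3$ form a basis of $E\otimes\langle\varphi_1,\varphi_2\rangle$. So the symbol sends $w_3\wedge\dots\wedge w_{k+2}$ to a nonzero multiple of
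$$w_1\wedge\dots\wedge w_{k+2}\in\Lambda^{k+2,k+2}.$$
The symbol is polynomial in $\xi$, so nonvanishing after complexification implies nonvanishing over $\mathbb R$. This proves part 3. ∎

## 5. Proof of Theorem B

Define $\operatorname{tr}:T^*M\otimes\mathcal T\to\Lambda^{2,0}$ by $\operatorname{tr}(\eta\otimes t)=\tau_t\eta$.

**Lemma 6.** $\rho=\frac32\operatorname{tr}\Theta$.

*Proof.* Since $\nabla$ preserves a density, its curvature on $T^*M$ is $R_i\otimes J_i+R'$ with $R'\in\Omega^2(\mathfrak{sl}(F^*))$. Let $\mathfrak b:T^*M\to\Lambda^3T^*M$ be its alternation, and consider
$$J_j\,\iota_{e_r}\mathfrak b(J_je^r)-\tfrac12J_jJ_j\,\iota_{e_r}\mathfrak b(e^r). \tag{13}$$
For a two-form $\phi$ and $Z\in\operatorname{End}T^*M$ we have $\iota_{e_r}(\phi\wedge Ze^r)=(\operatorname{trace}Z)\phi-Z\cdot\phi$, where $Z\cdot$ is the action as a derivation.

For $Z\in\mathfrak{sl}(F^*)$, both $Z$ and $ZJ_j$ are traceless. On two-tensors, both $J_j\cdot(ZJ_j)\cdot$ and $\frac12J_j\cdot J_j\cdot Z\cdot$ equal $(J_j\otimes J_j-\frac34)Z\cdot$. So $R'$ contributes zero to (13). The term $R_i\otimes J_i$ contributes $-\frac n2\rho-\rho$.

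By the first Bianchi identity, $\rho$ is therefore an equivariant linear function of $\nabla T$ plus an equivariant quadratic function of $T$, with values in $S^2E\otimes\Lambda^2F^*$.

The quadratic function vanishes. Indeed, the unique pairing of two spin $\frac32$ representations into spin 1 is symmetric. The only contraction of two trace-free $F$-tensors into $\Lambda^2F^*$ is $t^C_{D[A}t'^D_{B]C}$, which is skew in $t,t'$.

Since $T^*M\otimes\mathcal T$ is multiplicity free, $\rho=\kappa\operatorname{tr}\Theta$ for a universal constant $\kappa$. Taking variations gives $\frac32\tau(df)=\kappa\,\tau(df)$. So either $\kappa=\frac32$, or $T$ vanishes identically and both sides of the claim are zero. ∎

In this section, $\equiv$ denotes equality modulo variations of natural three-forms. Put
$$\mu(\xi\otimes\eta\otimes t)=\pi_1(\xi\wedge\tau_t\eta+\eta\wedge\tau_t\xi)\in\Lambda^{2,1}.$$

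**Lemma 7.** $\mu(df\otimes\Theta)\equiv0$.

*Proof.* We may assume $n\geq3$. The map $\mu$ is symmetric in $\xi,\eta$ and has values of spin $\frac12$. It therefore depends only on the part of $\xi\otimes\eta$ in $S^2E\otimes S^2F^*$. Thus $\mu\mathsf c_{12}=2\mu$ and $\mu\mathsf c_{23}x_{12}=\mu\mathsf c_{13}$. Applying $\mu$ to (2) with $w=T$, and using (W3), gives
$$\mu(\mathsf c_{12}+\mathsf c_{13}-1)(df\otimes\nabla T)\equiv0 .$$
To reach $\Lambda^{2,1}$ from $\mathcal T$, one adds two boxes to row 2 for $E$, and one box to each of rows $1$ and $n$ for $F^*$. The two possible orders give
$$(\mathsf c_{23},\ \mathsf c_{12}+\mathsf c_{13})=(-1,\,-n-1)\quad\text{or}\quad(-n-2,\,0).$$
In both cases the intermediate spin is 1, and $\mathsf c_{12}+\mathsf c_{13}-1=(n+2)\mathsf c_{23}^{-1}$. The claim follows from the definition of $\Theta$. ∎

We now show that
$$L\,df\equiv-2\,\mathbf u'R. \tag{14}$$
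We have $m(\phi)df=(S+1)\mathbf u'\phi+u\mathbf J'\phi$ and $\mathbf J'\Phi=\frac13\rho$. Vary the natural three-forms $\mathbf J'DHR$ and $\mathbf J'(DH\Phi+\tau HR)$, using (8) and Lemma 3. This gives
$$\begin{aligned}
A\,df&\equiv(2S+1)\mathbf u'R+(u-v)\rho,\\
B\,df&\equiv(2S+1)\mathbf u'\Phi+\tfrac13(u-v)\rho-\tfrac16(S-1)u\rho .
\end{aligned}$$
Here $v\rho=(S-\frac32)u\rho$, and three-forms have $S=1$ or $S=2$.

*The component $S=2$.* The map $\pi_2\mathbf u'$ kills the parts of $R$ with form spin 0 or total spin 0. The rest of $R$ is $R_{(2)}-\frac12\mathbf J\rho=\Phi-\frac13\mathbf J\rho$. Lemma 1(b) then gives $\pi_2\mathbf u'\Phi=\pi_2(\mathbf u'R-\frac16u\rho)$. Since $L_{21}=-\frac18(2A_{21}+\frac65B_{21})$,
$$\pi_2L\,df\equiv-\tfrac18\pi_2\big(10\,\mathbf u'R+u\rho+6\,\mathbf u'\Phi\big)=-2\pi_2\mathbf u'R .$$

*The component $S=1$.* Here
$$\pi_1L\,df\equiv-2\pi_1\mathbf u'R-\pi_1u\rho+\ell(\Theta)df .$$
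The definitions of $\ell$ and $\mu$ give $\ell(\Theta)df=\frac32\pi_1u\operatorname{tr}\Theta-\mu(df\otimes\Theta)$. By Lemmas 6 and 7 this is $\equiv\pi_1u\rho$, which proves (14).

Thus $L\,df=\dot\Xi-2\mathbf u'R$ for a natural three-form $\Xi$. Define the closed form
$$Q=d\Xi-R_i\wedge R_i .$$
From $DR=0$ and $\dot R=D\mathbf J\,df$ we get $(R_i\wedge R_i)^{\boldsymbol\cdot}=2\,d(\mathbf u'R)$. Hence $\dot Q=Pf$. Since $P$ is invariant, $\hat Q=Q+Pf$.

Finally, $p_1(\mathfrak s)$ is represented by
$$-\frac1{8\pi^2}\operatorname{trace}(\operatorname{ad}R\wedge\operatorname{ad}R)=\frac1{4\pi^2}R_i\wedge R_i ,$$
which gives the class of $Q$. ∎

## 6. Proof of Theorem C

Let $p,q\ge3$, and let $\beta$ be a closed one-form. Now $\equiv$ denotes equality modulo terms $\dot N\beta$, where $N:\Omega^1\to\Omega^3$ is natural of order at most one. By (W3), every equivariant image of $\nabla df\otimes\beta$ is $\equiv0$.

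**Lemma 8.** Every equivariant three-form valued expression $\nu(df\otimes\beta\otimes T)$ is $\equiv0$.

*Proof.* The torsion is trace-free. By classical invariant theory, we may therefore assume that $\nu$ contracts each of the $E^*$ and $F$ indices of $T$ with $df$ or with $\beta$, and then permutes and alternates the remaining indices.

Suppose at least one index is contracted with $df$. The highest weights in $\mathcal T$ are $(2,0,\dots,0,-1)$ and $(1,1,0,\dots,0,-1)$, in either order. The contraction sees only those summands of $T^*M\otimes\mathcal T$ in which a box is added to a last row. There one of $c_E,c_F$ is $-p$ or $-q$, and the other is at most 2. So $\mathsf c$ is invertible on these summands. By (1), the expression is the variation of a term linear in $\nabla T\otimes\beta$.

Suppose both indices are contracted with $\beta$. Write
$$df\otimes\beta=(df\otimes\beta+\beta\otimes df)-\beta\otimes df .$$
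The last term is covered by the first case. On symmetric two-tensors $\mathsf c=\pm2$, so the symmetric term gives the variation of a term linear in $\nabla\beta\otimes T$. ∎

Let $\sigma_{rs}$ exchange the $E$ factors in positions $r,s$, and let $\operatorname{Alt}$ be the wedge product map on tensors. For $z$ in the algebra generated by the $\sigma_{rs}$, the relations $\operatorname{Alt}x_{rs}=-\operatorname{Alt}$ and $\mathsf c_{rs}=\sigma_{rs}+\sigma_{rs}x_{rs}$ give
$$\operatorname{Alt}z\,x_{rs}=-\operatorname{Alt}\sigma_{rs}z\sigma_{rs},\qquad \operatorname{Alt}z\,\mathsf c_{rs}=\operatorname{Alt}[z,\sigma_{rs}]. \tag{15}$$

Take $z=\sigma_{12}\sigma_{23}$, and put $L_0\beta=\operatorname{Alt}z(\nabla\nabla\beta)$ and $W=df\otimes\nabla\beta$. The element $\sigma_{12}+\sigma_{13}+\sigma_{23}$ is central, and $[z,\sigma_{23}]=\sigma_{12}-\sigma_{13}$. So (2) and (15) give
$$\dot L_0\beta\equiv-\tfrac12\operatorname{Alt}(\sigma_{12}-\sigma_{13})(x_{12}-1)W
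=\tfrac12\operatorname{Alt}(2\sigma_{12}-\sigma_{13}-\sigma_{23})W .$$
Since $d\beta=0$, the tensor $W-x_{23}W$ is linear in $df\otimes\beta\otimes T$. Lemma 8 and (15) then give
$$\operatorname{Alt}\sigma_{23}W\equiv0,\qquad \operatorname{Alt}\sigma_{13}W\equiv-\operatorname{Alt}\sigma_{12}W .$$
Hence $\dot L_0\beta\equiv\frac32\operatorname{Alt}\sigma_{12}W$.

On the other hand, by (3), (W3) and Lemma 8, the two-form $\psi=\operatorname{Alt}\sigma_{12}(df\otimes\beta)$ satisfies
$$d\psi\equiv\operatorname{Alt}\sigma_{23}x_{12}W=-\operatorname{Alt}\sigma_{13}W\equiv\operatorname{Alt}\sigma_{12}W .$$
So there is a natural $N$ of order at most one such that $L=L_0-N$ satisfies $\dot L\beta=\frac32d\psi$ for all closed $\beta$. Therefore $dLd$ is invariant.

Its symbol is $\xi\wedge\operatorname{Alt}z(\xi\otimes\xi\otimes\xi)$. At $\xi=\theta_{11}+\theta_{22}$ this equals
$$\pm3(\theta_{11}+\theta_{22})\wedge(\theta_{11}-\theta_{22})\wedge\theta_{12}\wedge\theta_{21}\ne0 .$$
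The only self-conjugate partition of 4 is $(2,2)$. By the Cauchy formulas, $\Lambda^{2,2}$ is thus the only common constituent of the fourth symmetric and exterior powers of $E\otimes F^*$. The symbol therefore takes values in $\Lambda^{2,2}$. ∎

**Scope.** Theorem A concerns operators between differential forms. It cannot extend to all nonstandard operators for all $n\ge2$, since $\Delta^3$ has no conformally invariant curved analogue in dimension four [G]. For $p,q\ge3$, only the fourth order operator on functions is claimed.
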